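\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Scattering solutions for the spatial $(N+1)$-body problem with a small mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Newtonian problem
$$
\ddot q_i=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{|q_j-q_i|^3},\qquad q_0,\dots,q_N\in\R^3,
$$
with $m_1,\dots,m_N$ arbitrary and $m_0>0$ small. For $N\ge3$ and an open set of incoming velocities, we prove that every outgoing velocity allowed by the conservation of energy and momentum is attained. For $N\ge2$, any two compatible asymptotic velocities are connected, provided that the small body carries a small part of the energy in each of them. For almost all data the solutions have no collisions. The proof combines a global minimization with a local min-max argument at each of about $m_0^{-1/2}$ close encounters.
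\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The scattering problem of Celestial Mechanics asks which pairs of velocities $v^-,v^+$ occur, for $t\to-\infty$ and $t\to+\infty$, along a single solution of
\begin{equation}\label{main}
\ddot q_i=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{|q_j-q_i|^3},\qquad q_i\in\R^3,\quad i=0,\dots,N.
\end{equation}
Momentum and energy are conserved. After a Galilean transformation and a scaling, both velocities therefore belong to the sphere
$$
\mathbb S=\Big\{v\in(\R^3)^{N+1}:\ \sum m_iv_i=0,\ \sum m_i|v_i|^2=1\Big\}.
$$
The problem was posed by Maderna and Venturelli \cite[\S6]{MV} and by Duignan, Moeckel, Montgomery and Yu \cite{DMMY}. The solutions with a given $v^-$ form a \emph{beam}. Whether their outgoing velocities are dense in $\mathbb S$ is one of the four questions of Montgomery's book \cite{Mon}.

By a \emph{scattering solution from $v^-$ to $v^+$} we mean an entire solution of energy $1/2$ such that
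$$
q(t)=v^\pm t+O(|t|^{2/3}),\qquad t\to\pm\infty .
$$
We allow finitely many collisions, each between body $0$ and exactly one other body, and continue the solution through them by regularization. If $v^-$ and $v^+$ each have distinct components, the solution is bi-hyperbolic. Solutions are counted up to time translation.

Fix $m_1,\dots,m_N>0$ and an integer $n_0\ge1$. Let $a=(a_1,\dots,a_N)$ consist of distinct points with $\sum m_ia_i=0$ and $\sum m_i|a_i|^2=1$. We call $a$ \emph{generic} if either $N\ge4$ and the points are not coplanar, or $N=3$ and they form a proper triangle which is not equilateral.

\begin{theorem}\label{th1}
Let $N\ge3$ and let $\mathcal C$ be a compact set of generic configurations. There exists $\delta>0$ with the following property. If $0<m_0<\delta$, $v^-\in\mathbb S$ and $(v_1^-,\dots,v_N^-)$ is within distance $\delta$ of $\mathcal C$, then for \emph{every} $v^+\in\mathbb S$ there are at least $n_0$ scattering solutions from $v^-$ to $v^+$.
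\end{theorem}

The second result requires no genericity. It covers collinear data, forward scattering $v^+=v^-$, and data in which several bodies have the same asymptotic velocity.

\begin{theorem}\label{th2}
Let $N\ge2$. There exists $\delta>0$ such that, for $0<m_0<\delta$ and for \emph{all} $v^-,v^+\in\mathbb S$ with $m_0|v_0^\pm|^2\le\delta$, there are at least $n_0$ scattering solutions from $v^-$ to $v^+$.
\end{theorem}

\begin{corollary}\label{cor}
Outside a null set of pairs $(v^-,v^+)$, these solutions are bi-hyperbolic and have no collisions. In particular, for almost every $v^-$ as in Theorem \ref{th1}, the collision-free solutions of the beam reach a subset of $\mathbb S$ of full measure.
\end{corollary}

The threshold for $m_0$ does not depend on $v^+$. Hence the density question has a positive answer, in space and for any number of bodies from four on, for an open set of masses and for the beams just described. The solutions are not obtained by perturbing those of the $N$-body problem: body $0$ changes the velocities of the others by amounts of order one. We do not treat masses which are all comparable, nor data in which body $0$ carries a large part of the energy at both ends. The constant $\delta$ is not explicit.

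Solutions with one prescribed end were constructed in \cite{MV,PT}. With two ends, it is proved in \cite{DMMY} that the image of a generic beam has nonempty interior. Moeckel \cite{Moe} obtained large images in the isosceles three-body problem. Lie and Yu \cite{LY} connected arbitrary pairs for planar strong force potentials, by minimizing in braid classes; they describe the Newtonian case as largely open. For the $N$-centre problem much more is known, both in the plane \cite{KK} and in space. In space, homotopy constraints are not available, and Boscaggin, Dambrosio and Terracini \cite{BDT} replaced them by a min-max over circles of paths, combined with regularization (see \cite{BBD} for positive energies). Their paper is our starting point.

We make body $0$ bounce about $m_0^{-1/2}$ times among the other bodies, in a prescribed order. Each bounce is a max-min over a circle, and everything else is minimized. Chains of near-collisions are studied, in other regimes, in \cite{Bol,FKM}, and the pressure exerted by a fast light particle is familiar from piston problems \cite{Red}. As $m_0\to0$, we obtain a variational problem in which the bounces act as an additional angle. If this angle exceeds $\pi$, minimizers cannot escape to infinity; the same threshold occurs in \cite{LY}. If it is at most $10/3$, a quantitative form of Marchal's averaging \cite{Mar} excludes total collision. The proof works in the interval between these two numbers. The remaining difficulty is that a bounce degenerates when body $0$ goes straight through it. We prevent this by adapting the order of the bounces to the limit minimizers, using a generic uniqueness argument in the spirit of Ma\~n\'e \cite{Man}.

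Section \ref{s2} contains estimates for action minimizers, and Section \ref{s3} treats a single bounce. The global problem and its limit are introduced in Section \ref{s4}, and the limit minimizers are studied in Section \ref{s5}. Section \ref{s6} concludes the proofs. The facts about Keplerian arcs that we need are proved in the Appendix.

\subsection{Notation}
Bodies $1,\dots,N$ are called heavy, $M$ is their total mass, and $m_0\le M$. Configurations are taken modulo translations and written $X=(x,y)$. Here $x=(x_1,\dots,x_N)$ and $y$ are the positions of the heavy bodies and of body $0$ relative to the centre of mass of the heavy bodies. The mass norm is
$$
\|X\|^2=\|x\|^2+\ep^2|y|^2,\qquad \|x\|^2=\sum_{i\ge1}m_i|x_i|^2,\qquad \ep^2=\frac{m_0M}{m_0+M},
$$
and $\langle\cdot,\cdot\rangle$ and $\nabla$ refer to it. Velocities are written $v=(a,\alpha)$ in the same way. We set $r_{ij}=|x_i-x_j|$, $r(x)=\min r_{ij}$ and $U(x)=\sum_{1\le i<j}m_im_j/r_{ij}$, and denote by $\mathcal U$ the potential of all the bodies. The action is
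$$
\A(X;I)=\int_I\Big(\tfrac12\|\dot X\|^2+\mathcal U(X)+\tfrac12\Big)dt,
$$
and $\A_0(x;I)$ is the same expression without body $0$. The infimum of $\A$ over paths of any duration from $X$ to $X'$ is $d(X,X')$. Minimizers exist for each fixed duration, and for free duration if $X\ne X'$ \cite{MV}. By Marchal's theorem \cite{Mar,FT}, they have no collisions at interior times. The positive constants $c,C$ never depend on $m_0$.

\subsection{Technical estimates on the potential}\label{pot}
By Newton's theorem, the mean of $|z+\delta\sigma|^{-1}$ over $\sigma\in\mathbb S^2$ is $1/\max\{|z|,\delta\}$. Suppose that body $i$ is displaced along a path by $\delta\chi(t)\sigma$, and average over $\sigma$. The kinetic action increases by at most $\frac12m_i\delta^2\int\dot\chi^2$, and no term of the potential increases. Where $\chi=1$, the term of the pair $\{i,l\}$ decreases by
\begin{equation}\label{gain}
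m_im_l\,(1/r_{il}-1/\delta)_+ .
\end{equation}

Near a heavy body $j$ we use $z=y-x_j$, together with the configuration $Y$ of $N$ points in which $0$ and $j$ are replaced by their centre of mass. With $k=m_0+m_j$ and $\mu=m_0m_j/k$,
$$
\|\dot X\|^2=\|\dot Y\|^2+\mu|\dot z|^2,\qquad
\mathcal U=U_j(Y)+\mu\big(k/|z|+G(Y,z)\big),
$$
where $U_j$ is the Newtonian potential of $Y$. Put $r=r(Y)$. For $|z|\le r/2$, the derivatives of $G$ of order $n$ are $O(r^{-1-n})$, and $G$ vanishes to second order at $z=0$. Moreover,
\begin{equation}\label{G}
|G|\le C|z|^2/r^3\ \text{ for }|z|\le r/2,\qquad G\ge-C|z|^2/r^3\ \text{ for all }z .
\end{equation}
For $|z|>r/2$, the second bound follows by dropping the positive terms containing body $0$ and observing that body $j$ is at distance $m_0|z|/k$ from $Y_j$.

\section{Some general properties of action minimizers}\label{s2}

The first two lemmas adapt results of \cite{Mad,MV}. We prove them because the constants must be uniform in $m_0$ and in the asymptotic velocity.

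\begin{lemma}\label{bridge}
\begin{itemize}
\item[(i)] Given at most $N$ continuous curves $q_l$ on an interval of length $T$, any two points of $\R^3$ are joined by a curve $q$, with mean velocity $u$, such that
$\int\big(|\dot q-u|^2+\sum_l|q-q_l|^{-1}\big)dt\le CT^{1/3}$.
\item[(ii)] $\|X-X'\|\le d(X,X')\le\|X-X'\|+C\|X-X'\|^{1/3}$.
\item[(iii)] If $X$ minimizes $\A$ on $J$ with fixed ends and $I\subset J$, then the mean velocities of $x_i$ and $y$ on $I$ differ from those on $J$ by at most $C|I|^{-1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add $\min\{t,T-t\}^{2/3}\sigma$ to the affine curve and average over $\sigma\in\mathbb S^2$. For (ii), insert the bodies one at a time by means of (i), with $T=\|X-X'\|$. In (iii), each body minimizes its own action in the barycentric frame, so (i) gives $\int_I|\dot q_i-\text{mean}_I\,\dot q_i|^2\le C|I|^{1/3}$. Thus the mean changes by at most $C|I|^{-1/3}$ when $I$ is enlarged by a factor at most two. We conclude by summing a geometric series.
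\end{proof}

\begin{lemma}\label{buse}
For every $v\in\mathbb S$ there is a function $B$ such that $B(0)=0$, $B(X)-B(X')\le d(X,X')$ and
\begin{equation}\label{Blin}
|B(X)+\langle v,X\rangle|\le C(1+\|X\|^{1/2}).
\end{equation}
From every $X$ starts a \emph{ray}, that is, a path $\Gamma$ on $[0,\infty)$ with $B(X)-B(\Gamma(t))=\A(\Gamma;[0,t])$ whose mean velocities on any interval $I$ differ from the components of $v$ by at most $C|I|^{-1/3}$.
\end{lemma}

\begin{proof}
Let $B$ be a locally uniform limit of $d(\cdot,Rv)-d(0,Rv)$ along a sequence $R\to\infty$. The duration $T$ of a minimizer from $X$ to $Rv$ satisfies $\|Rv-X\|^2/2T+T/2\le R+o(R)$, so $T/R\to1$. By Lemma \ref{bridge}(iii) and lower semicontinuity, a subsequence of these minimizers converges to a ray.

If $\Gamma$ and $\Gamma_0$ are rays from $X$ and from $0$, then
$$
\|\Gamma(t)-X\|-d(0,\Gamma(t))\le B(X)\le d(X,\Gamma_0(t))-\|\Gamma_0(t)\|.
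$$
For $t\ge C(1+\|X\|)$, both sides equal $-\langle v,X\rangle+O(t^{1/3}+\|X\|t^{-1/3}+\|X\|^2/t)$. Choose $t=C(1+\|X\|)^{3/2}$.
\end{proof}

\begin{lemma}\label{almost}
Let $\rho\ge1$, $\|X(0)\|\le C\rho$, and suppose that
$\A(X;[0,t])\le B(X(0))-B(X(t))+C\rho$ for all $t\ge0$. Then
\begin{equation}\label{hubble}
\int_0^t\|\dot X-v\|^2\le C(\rho+\sqrt t\,).
\end{equation}
If $\rho$ is bounded, then $\int_t^{t+1}\|\dot X\|^2\le C$, and $r(x(t))\to\infty$ as $t\to\infty$, uniformly in $X$, $v$ and $m_0$.
\end{lemma}

\begin{proof}
Call $Z$ the integral in \eqref{hubble}. By \eqref{Blin}, $Z\le C(\rho+\|X(t)\|^{1/2})$, while $\|X(t)\|\le C\rho+2t+Z$. This proves \eqref{hubble}.

If $\rho$ is bounded, the action on any interval exceeds the $d$-distance of its ends by at most $C$. Lemma \ref{bridge}(ii) then bounds the kinetic action on unit intervals. Suppose that $r_{il}(t_0)\le R$, so that $r_{il}(t)\le R+C(1+|t-t_0|)$. Apply \eqref{gain} with $\delta^2=t_0/2$ and a piecewise affine $\chi$, equal to $1$ for $|t-t_0|\le\delta^2$ and to $0$ for $|t-t_0|\ge2\delta^2$. The kinetic cost is bounded, and the gain is at least $c\log(\delta/(R+C))-C$. The gain must be bounded too, so $R\ge c\sqrt{t_0}-C$.
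\end{proof}

\section{The fixed-endpoints problem near a binary collision}\label{s3}

Let $\Pi:\mathbb C^2\to\R^3$ be the Kustaanheimo--Stiefel map \cite{SS}. Its fibres are the circles $e^{i\nu}w$, and $|\Pi w|=|w|^2$. If $z=\Pi w$, then $|\dot z|\le2|w||\dot w|$, with equality when $w$ is \emph{horizontal}, that is, $\dot w\perp iw$. Fix $j$, and define the \emph{lifted action} of $(Y,w)$ by writing $4|w|^2|\dot w|^2$ in place of $|\dot z|^2$ in $\A$. We set
$$
S_j(X_-,X_+,T)=\sup_{\Pi w_\pm=z_\pm}\ \min\ \{\text{lifted action}\},
$$
the minimum being over paths from $(Y_-,w_-)$ to $(Y_+,w_+)$ in time $T$. For $T=0$, we put $S_j=0$ if $X_-=X_+$ and $z_\pm=0$, and $S_j=+\infty$ otherwise.

The direct method, in the variable $|w|w$, shows that the minimum exists. It also shows that $S_j$ is lower semicontinuous on each set $\{|z_\pm|\le\Lambda T^{2/3}\}$. Clearly $S_j$ is at least the minimal action in time $T$.

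Write $S_j(I)$ for the value corresponding to the ends of a path $X$ on $I$. Lifting $X$ horizontally outside $I$, we get
\begin{equation}\label{sub}
S_j(J)\le\A(X;J\setminus I)+S_j(I),\qquad I\subset J.
\end{equation}

In the next statement, time is rescaled by $T$ and $w$ by $T^{1/3}$. The set $\mathcal K$ and the indirect Keplerian arcs are defined in the Appendix.

\begin{proposition}\label{local}
Consider a sequence of data $(X_-,X_+,T)$ with $m_0\to0$, such that $T^{-2/3}(z_-,z_+)$ converges to a point of $\mathcal K$ and
$$
T^{2/3}+\|Y_+-Y_-\|=o(r(Y_-)).
$$
Then the following hold eventually.
\begin{itemize}
\item[(a)] The supremum defining $S_j$ is attained. For maximizing lifts the minimizer is unique and horizontal. It projects to a regularized solution of \eqref{main} with action $S_j$, whose rescaled $z$-component converges to the indirect arc.
\item[(b)] If a sequence of horizontal lifted minimizers for these data converges, after rescaling, to a lift of the indirect arc, then their action is $S_j$.
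\end{itemize}
\end{proposition}

\begin{proof}
Choose $w_\pm$ with positive Hermitian product, and let $D(\nu)$ be the minimum for the ends $w_-,e^{i\nu}w_+$. Put $r=r(Y_-)$. Compare a minimizer with the path in which $Y$ is affine and $w$ is Keplerian. This gives $\int\|\dot Y-\text{mean}\,\dot Y\|^2\le C(T/r+T^{1/3})$, so $Y$ stays within $o(r)$ of $Y_-$. For any such $Y$, the terms containing $w$ are $\mu T^{1/3}$ times
$$
\int_0^1\Big(2|w|^2|\dot w|^2+\frac k{|w|^2}+g(t,\Pi w)\Big)dt,\qquad g(t,\zeta)=T^{2/3}G(Y,T^{2/3}\zeta).
$$
By \eqref{G}, $g\ge-o(1)|\zeta|^2$ everywhere and $g\to0$ locally uniformly. Hence, with $D_0$ as in Lemma \ref{kep},
$$
D(\nu)=\text{const}+\mu T^{1/3}\big(D_0(\nu)+o(1)\big)
$$
uniformly in $\nu$. So we need only consider $\nu$ near $\pi$. There, every minimizing $w$ is uniformly close to the unique Keplerian minimizer.

The component $Y$ solves its Euler--Lagrange equation. Freeze it, and take $\int|w|^{-2}dt$ as independent variable, as in \cite{BOV}. Then $(w,t)$ minimizes $\int(2|w'|^2+k+|w|^2g)$, on an interval of free length, under the constraint $t'=|w|^2$. The constraint is regular, since $w\not\equiv0$. With a multiplier $E$ we obtain
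$$
4w''=\nabla_w\big(|w|^2(E+g)\big),\qquad E'=-|w|^2\partial_tg,\qquad 2|w'|^2=k+|w|^2(E+g).
$$
Together with the equations for $(Y-Y_-)/r$, this is the regularized system. By Subsection \ref{pot}, it converges in $\mathcal C^\infty_{\rm loc}$ to the product of a free motion and the regularized Kepler problem.

By Lemma \ref{kep} and the implicit function theorem, the boundary value problem has exactly one solution near the limit one, and this solution is smooth in $\nu$. Every minimizer coincides with it, because uniform convergence implies $\mathcal C^1$ convergence near $t=0$, where $w\ne0$.

Thus $D$ is smooth near $\pi$. Moreover $D'/(\mu T^{1/3})$ is the conserved momentum $4|w|^2\,\dot w\cdot iw$, which converges to $D_0'$ in $\mathcal C^1$. Since $D_0''(\pi)<0$, there is exactly one $\nu$ near $\pi$ with a horizontal minimizer, and it is the maximum point. Horizontal solutions project to regularized solutions of \eqref{main} \cite{SS}. Both statements follow.
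\end{proof}

\section{The approximation argument}\label{s4}

If one of the theorems is false, it fails along a sequence $\ep\to0$, with data $v^\pm=(a^\pm,\alpha^\pm)$ depending on $\ep$. Passing to a subsequence,
$$
a^\pm\to\bar a^\pm,\qquad \ep\alpha^-\to0,\qquad \ep\alpha^+\to\beta,\qquad \|\bar a^-\|^2=\|\bar a^+\|^2+|\beta|^2=1.
$$
In \emph{case} I (Theorem \ref{th1}), $\bar a^-$ is generic. In \emph{case} II (Theorem \ref{th2}), $\beta=0$. We shall reach a contradiction by finding $n_0$ solutions for small $\ep$.

Let $B^+$ and $B^-$ be given by Lemma \ref{buse} for $v^+$ and $-v^-$. Along a further subsequence, locally uniformly in $(x,\eta)$,
\begin{equation}\label{blim}
B^-(x,\eta/\ep)\to b^-(x),\qquad B^+(x,\eta/\ep)\to b^+(x)-\beta\cdot\eta .
\end{equation}
Indeed, a limit $\bar B$ of the second sequence exists by equicontinuity. By Lemma \ref{bridge}(i), its decrease along a path with $\eta$ affine is at most $\A_0+\frac12\int|\dot\eta|^2$. Equality holds along limits of rays, for which $\dot\eta=\beta$. Move the initial point of such a ray by $(0,\xi)$ and absorb the displacement linearly over a long time. This gives $\bar B(x,\eta+\xi)\le\bar B(x,\eta)-\beta\cdot\xi$ for all $\eta,\xi$, whence the form of the limit. The first sequence is treated in the same way.

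Consequently,
\begin{equation}\label{dom}
b^+(x(s))-b^+(x(t))\le\A_0(x;[s,t])-\tfrac12|\beta|^2(t-s),
\end{equation}
with equality along the limit rays. The same holds for $b^-$ with $0$ in place of $\beta$. The estimates of Lemma \ref{buse} pass to the limit.

\subsection{The limit functional}
Choose a unit configuration $\mathsf e$ with $\bar a^+-\bar a^-=\|\bar a^+-\bar a^-\|\,\mathsf e$. Choose pairs $\mathsf p^\pm$ of heavy bodies having different velocities in $\bar a^\pm$; if $\beta\ne0$, any pair will do for $\mathsf p^+$. For continuous functions $f_{ij}$ on $[0,1]$ with $|f_{ij}|<1/100$, set
$$
\theta_{ij}(\vp)=\Big(\frac{16}5\,\frac{m_im_j}M|\mathsf e_i-\mathsf e_j|+\kappa\Big)\exp f_{ij}(\vp).
$$
Here $\kappa>0$ is small and depends only on the heavy masses. Let $\mathcal J=(0,2)$ in case I and $\mathcal J=(-1,2)$ in case II. For $\vp\in\mathcal J$, define
$$
L(x,\vp)=\begin{cases}\kappa\, r_{\mathsf p^-}&\vp<0,\\ \sum_{i<j}\theta_{ij}(\vp)\,r_{ij}&0\le\vp\le1,\\ \kappa\, r_{\mathsf p^+}&\vp>1.\end{cases}
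$$
Since $\langle\mathsf e,x\rangle=M^{-1}\sum_{i<j}m_im_j(\mathsf e_i-\mathsf e_j)\cdot(x_i-x_j)$, the Cauchy--Schwarz inequality gives
\begin{align}
L(x,\vp)&\ge\max\{3.16\,\langle\mathsf e,x\rangle,\ c\|x\|\}&&\text{for }0\le\vp\le1,\label{Llow}\\
L(x,\vp)&\le\lambda(\vp)\|x\|&&\text{for some }\lambda>0\text{ with }\textstyle\int_{\mathcal J}\lambda=10/3.\label{Lup}
\end{align}

A \emph{course} is a pair $(x,\tau)$, where $x\in H^1_{\rm loc}(\R)$ is a path of the heavy bodies and $\tau:\mathcal J\to\R$ is nondecreasing. We require the image under $\tau$ of the measure $L(x(\tau(\vp)),\vp)\,d\vp$ to be $p(t)\,dt$, with $p\in L^2(\R)$. If $\beta\ne0$, we also require $t^+:=\sup\tau<\infty$. One should think of $\vp$ as counting the bounces and of $p/\ep$ as the speed of body $0$. Define
\begin{align*}
\F(x,\tau)=\frac12\int_\R p^2+\lim_{T\to\infty}\Big[&b^-(x(-T))+\A_0(x;[-T,T])\\&+b^+(x(T))-\tfrac12|\beta|^2(T-t^+)_+\Big].
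\end{align*}
The limit is eventually monotone by \eqref{dom}. Let $W(f)$ be the infimum of $\F$ over all courses.

\begin{lemma}\label{neg}
$W(f)<0$.
\end{lemma}

\begin{proof}
Let $x$ consist of a limit ray for $b^-$ from $0$, run backwards, followed by a limit ray for $b^+$ from $0$. For $t\ne0$ this is a classical solution, and it has a total collision at $t=0$. By Sundman's estimates \cite[Chapter V]{Win}, there are $u_\pm>0$ such that
$$
\|x\|\,U(x)\to u_\pm,\qquad \|x\|\sim(9u_\pm/2)^{1/3}|t|^{2/3},\qquad t\to0^\pm.
$$
Let $\hat x$ minimize $U$ on the unit sphere, so that $U(\hat x)\le u_\pm$. Consider $x+\delta\chi(t)R\hat x$, where $R\in SO(3)$ and $\chi$ is a fixed cut-off equal to $1$ near $0$. On each of $[-\delta,0]$ and $[0,\delta]$, let $g$ be the multiple of $(\|x\|^2+\delta^2)^{-1}$ with integral $5/3$. Let $\tau$ carry $\lambda\,d\vp$ to $g\,dt$.

We average $\F$ over $R$ and compare it with $b^-(0)+b^+(0)=0$. The kinetic term and the term containing $t^+$ contribute $O(\delta)$. By \eqref{Lup}, the mean of $p^2$ is at most $g^2(\|x\|^2+\delta^2)$. So on each side of $0$, writing $u=u_\pm$, the term $\frac12\int p^2$ contributes at most
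$$
\frac{25}{18}\Big(\int\frac{dt}{\|x\|^2+\delta^2}\Big)^{-1}\sim
\frac{25}{18}\Big(\frac1{\sqrt{2u\delta}}\int_0^\infty\frac{\sqrt s\,ds}{1+s^2}\Big)^{-1}=\frac{25}{9\pi}\sqrt{u\delta}.
$$
By Newton's theorem, the mean potential is at most $U(x)$ everywhere, and at most $u/\delta$ where $\chi=1$. The gain on each side is therefore at least
$$
\int\Big(U(x)-\frac u\delta\Big)_+dt\sim\sqrt{\frac{u\delta}2}\int_0^1\Big(\frac1s-1\Big)\sqrt s\,ds=\frac{2\sqrt2}3\sqrt{u\delta}.
$$
Since $25/(9\pi)<0.89<0.94<2\sqrt2/3$, the mean of $\F$ is negative for small $\delta$.
\end{proof}

\subsection{Chains}
Divide $\mathcal J$ into cells of length $h=1/\lfloor\ep^{-1/2}\rfloor$. An \emph{itinerary} is a sequence $j_1,\dots,j_K$ of heavy bodies whose steps $\{j_n,j_{n+1}\}$, with $j_n\ne j_{n+1}$, are assigned in order to the cells. We impose the following rules.
\begin{itemize}
\item In a cell of $[0,1]$ with midpoint $\vp$, each pair $\{i,j\}$ occurs $\theta_{ij}(\vp)h/\ep+O(1)$ times.
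\item In a cell of $[-1,0]$ or of $[1,2]$, only $\mathsf p^-$ or $\mathsf p^+$ respectively occurs, $\kappa h/\ep+O(1)$ times.
\item The first step is $\mathsf p^-$, and $j_1$ maximizes $|\alpha^--a_j^-|$ over $j\in\mathsf p^-$. If $\beta=0$, then $j_K$ maximizes $|\alpha^+-a_j^+|$ over $j\in\mathsf p^+$.
\end{itemize}

Let $\Lambda$ be as in Lemma \ref{arc}, and let $T_0$ be a constant, to be fixed in Section \ref{s6} in terms of $\bar a^\pm$ and the heavy masses. A \emph{chain} is a list of \emph{events} $(X_n^-,X_n^+,T_n)$, $1\le n\le K$, such that
\begin{equation}\label{adm}
0\le T_n\le T_0,\qquad |y-x_{j_n}|\le\Lambda T_n^{2/3}\ \text{ at }X_n^\pm.
\end{equation}
Its cost is
$$
F_\ep=B^-(X_1^-)+\sum_{n=1}^KS_{j_n}(X_n^-,X_n^+,T_n)+\sum_{n=1}^{K-1}d(X_n^+,X_{n+1}^-)+B^+(X_K^+).
$$

To a chain we associate a path $X$ on $\R$. We fill the events with fixed-time minimizers of $\A$, the gaps with free-time minimizers, and the two ends with rays. The gaps and the rays are called \emph{flights}. For all $s\le t$,
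\begin{equation}\label{Fpath}
B^-(X(s))+\A(X;[s,t])+B^+(X(t))\le F_\ep.
\end{equation}
Conversely, suppose that along a path on $[s,t]$ body $0$ hits $j_1,\dots,j_K$ in order. The hits then form a chain with all $T_n=0$, whose cost is at most the left-hand side of \eqref{Fpath}.

Let $\tau_\ep(\vp)$ be the starting time of the first event of the cell containing $\vp$, and let $t_K$ be the final time of the last event.

\begin{proposition}\label{gamma}
Fix $f$, and an itinerary for each $\ep$.
\begin{itemize}
\item[(a)] For each course there are chains with $\limsup F_\ep\le\F(x,\tau)$. If $\beta\ne0$, the heavy part of $X_K^+$ can be taken equal to $x(t^+)$.
\item[(b)] Let a sequence of chains satisfy $F_\ep\le1$. After time translations, $X(0)$ is bounded. Along a subsequence, the heavy paths converge locally uniformly and $\tau_\ep$ converges pointwise, and the limit is a course with $\F(x,\tau)\le\liminf F_\ep$. If $\beta\ne0$ and $F_\ep\to W(f)$, then $t_K\to t^+$.
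\item[(c)] For small $\ep$, the set of chains with $F_\ep\le1$ is compact.
\end{itemize}
In particular, $W(f)$ is finite and attained.
\end{proposition}

\begin{proof}
(a) We may assume that $\F<\infty$, and we first reduce to the case of bounded $\tau$. If $\sup\tau=\infty$, then $\beta=0$, and the proof of \eqref{hubble} gives $x(t)=\bar a^+t+o(t)$. For large $T$, the set $\{\tau>T\}$ therefore has measure $m\le C\int_T^\infty p/t=o(T^{-1/2})$. Mapping this set affinely onto $(T,2T)$ costs at most $Cm^2T=o(1)$. The past is treated in the same way.

Keep the heavy path $x$. Let $I$ be the interval between the values of $\tau$ at the ends of a cell, and let $\omega=C(|I|\int_I\|\dot x\|^2)^{1/2}$. Choose a point of the cell at which $L(x(\tau(\vp)),\vp)$ does not exceed its mean, and let $\bar x$ be the corresponding configuration. Any step from $x_i$ to $x_j$ made during $I$ has length at most $r_{ij}(\bar x)+\omega$. Allot times to the steps in proportion to these bounds. With affine steps, the kinetic action of body $0$ is at most
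$$
\frac1{2|I|}\Big((1+o(1))\int_Ip+Ch\omega\Big)^2 .
$$
If $|I|=0$, then $L$ vanishes on the cell and all its steps have length zero. The sum over the cells is at most $\frac12\int p^2+o(1)$. Replacing the affine steps by the curves of Lemma \ref{bridge}(i) accounts for the potential of body $0$, at a cost $O(\ep^2K)=O(\ep)$. Now (a) follows from \eqref{blim} and a diagonal argument.

\smallskip
(b) Among the events of the cells in $[0,1]$, take one that minimizes $\|x\|$ at its starting time. Let this time be $0$, and put $\rho=1+\|x(0)\|$. By \eqref{Fpath} and \eqref{Blin}, Lemma \ref{almost} applies in both time directions.

\smallskip\noindent
\underline{Claim 1:} all events occur for $|t|\le C\rho\ep^{-4}$, and $\tau_\ep(\vp)/\rho$ is bounded for each $\vp\in\mathcal J$. If $\beta\ne0$, then $t_K\le C\rho$.

We treat positive times; negative times are treated like the case $\beta=0$. Put $\eta(t)=(\rho/t)^{1/2}+t^{-1/4}$. For $t\ge\rho$, \eqref{hubble} gives
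$$
\|X(t)-tv^+\|+\int_0^t\|\dot X-v^+\|\le Ct\,\eta(t).
$$
If an event at body $j$ starts at such a time $t$, it follows that
\begin{equation}\label{late}
\ep|\alpha^+-a_j^+|\le C\eta(t).
\end{equation}
This settles the case $\beta\ne0$. If $\beta=0$, then $|\alpha^+-a^+_{j_K}|\ge c$, and so $t_K\le C\rho\ep^{-4}$.

Still assuming $\beta=0$, let $t\ge A\rho$ with $A$ large, and suppose that an event starts in $[t,2t]$. On this interval $r_{\mathsf p^+}\ge ct$, and the heavy bodies travel a distance $O(t)$. By \eqref{late}, $\ep\int_t^{2t}|\dot y|\le Ct(\ep+\eta(t))$. Each cell completed in $[t,2t]$ contains at least $ch/\ep$ steps $\mathsf p^+$. Hence the set $\{t\le\tau_\ep\le2t\}$ has measure at most $C(h+\eta(t))$. Summing over dyadic intervals, we obtain
$$
|\{\tau_\ep\ge A\rho\}|\le C\big(h\log(1/\ep)+A^{-1/4}\big),
$$
and the claim follows by monotonicity.

\smallskip
Along a subsequence, either $\rho$ is bounded or $\rho\to\infty$. In the second case we divide lengths and times by $\rho$. In both cases, by \eqref{hubble} and Helly's theorem, we may assume that the heavy paths converge weakly in $H^1_{\rm loc}$ to some $x$, that $\ep|\dot y|$ converges weakly in $L^2_{\rm loc}$ to some $\bar p$, and that $\tau_\ep\to\tau$. If $\beta\ne0$, we may also assume that $t_K\to t_*\ge t^+$.

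\smallskip\noindent
\underline{Claim 2:} the image of $L\,d\vp$ under $\tau$ has a density $p\le\bar p$.

Let $\vp\ne0,1$ be a continuity point of $\tau$. The events of its cell take place in an interval shrinking to $\tau(\vp)$. By \eqref{adm}, the distance covered by body $0$ during this cell is at least $(L(x(\tau(\vp)),\vp)-o(1))h/\ep$. For continuous $g\ge0$ with compact support, Fatou's lemma then gives $\int g(\tau)L\,d\vp\le\int g\bar p\,dt$.

\smallskip\noindent
\underline{Claim 3:} $\rho$ is bounded.

Otherwise, divide \eqref{Fpath} by $\rho$ and use \eqref{Blin}. Take $T$ large, and let $T'=T$ if $\beta=0$ and $T'=t_*$ if $\beta\ne0$. We find
\begin{equation}\label{flat}
\langle\bar a^-,x(-T)\rangle-\langle\bar a^+,x(T')\rangle+\frac12\int_{-T}^{T'}(\|\dot x\|^2+p^2+1)\le0.
\end{equation}
By the choice of $\rho$, we have $\|x(\tau(\vp))\|\ge1$ on $(0,1)$. So the generalized inverse $\vp(t)$ of $\tau|_{(0,1)}$ is absolutely continuous, $p\ge L\dot\vp$, and $p\not\equiv0$.

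The segment from $\bar a^-$ to $\bar a^+$ lies on a possibly degenerate chord of the unit ball, with midpoint $a_*$ and half-length $l$. Parametrize the segment as $P=a_*-l\cos\psi\;\mathsf e$, with $0\le\psi\le\psi^+\le\pi$. Put $Q=l\sin\psi$, so that $\|P\|^2+Q^2=1$. Let $\psi$ be a function of $\vp$ which vanishes on $[0,1/1000]$, is affine afterwards, and equals $\psi^+$ at $1$. Its slope is below $3.15$. With $\gamma=3.15/3.16$, inequality \eqref{Llow} gives $\langle\dot P,x\rangle\le\gamma Qp$. Therefore
$$
\tfrac12(\|\dot x\|^2+\gamma^2p^2+1)\ge\langle P,\dot x\rangle+\gamma Qp\ge\frac d{dt}\langle P,x\rangle .
$$
Thus the left-hand side of \eqref{flat} is at least $\frac12(1-\gamma^2)\int p^2>0$, a contradiction.

\smallskip
We can now pass to the limit in \eqref{Fpath} on $[-T,T]$, using \eqref{blim} and Claim 2. If $\beta=0$, we get $\F\le\liminf F_\ep$. If $\beta\ne0$, then $\ep y(t_K)\to0$, and hence
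$$
\tfrac12\int_{t_K}^T\ep^2|\dot y|^2-\beta\cdot\ep y(T)\ge-\tfrac12|\beta|^2(T-t_K)+o(1).
$$
This gives $\F+\frac12|\beta|^2(t_*-t^+)\le\liminf F_\ep$, and (b) is proved.

\smallskip
(c) By Claim 3, for small $\ep$ the number $\rho$ is bounded on $\{F_\ep\le1\}$. By Claim 1 and \eqref{hubble}, so are the configurations $X_n^\pm$. Finally, $F_\ep$ is lower semicontinuous.
\end{proof}

\section{The limit problem}\label{s5}

For a minimizing course, let $\mathcal T=\R$ if $\beta=0$, and $\mathcal T=(-\infty,t^+]$ otherwise.

\subsection{Non-collision minimizers}

\begin{lemma}\label{reg}
A minimizing course has no collisions on $\mathcal T$, and $\tau$ is a homeomorphism of $\mathcal J$ onto the interior of $\mathcal T$. On this interval $p>0$, and, with $\vp=\tau^{-1}$,
\begin{equation}\label{EL}
\ddot x=\nabla U+p^2\,\frac{\nabla L}L,\qquad \dot p=-p\,\frac{\langle\nabla L,\dot x\rangle}L,\qquad \dot\vp=\frac pL .
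\end{equation}
\end{lemma}

\begin{proof}
A total collision on $\mathcal T$ would give $\F\ge b^-(0)+b^+(0)=0$, against Lemma \ref{neg}. By \eqref{Llow}, $\tau$ is then strictly increasing on $(0,1)$. Suppose that $r_{il}(t_0)=0$ for some $t_0\in\mathcal T$.

Assume first that $L(x(\tau(\vp)),\vp)\ge c$ whenever $\tau(\vp)$ is near $t_0$. Displace body $i$ as in \eqref{gain}, with a fixed cut-off supported near $t_0$. Since $L$ is Lipschitz in $x$, the kinetic term and $\int p^2$ change by $O(\delta)$. Since $x\in H^1_{\rm loc}$, we have $r_{il}=o(|t-t_0|^{1/2})$. So the gain, which is at least $c\,|\{r_{il}<\delta/2,\ \chi=1\}|/\delta$, is much larger than $\delta$. This contradicts minimality.

Otherwise, either $t_0\ge\tau(1^-)$ and the pair $\mathsf p^+$ collides at $t_0$, or the symmetric situation holds for $\mathsf p^-$. In the first situation, set $\tau=t_0$ on $[1,2)$ and replace $x$ after $t_0$ by a limit ray. This does not increase $\F$. Now $r_{\mathsf p^+}\le\delta/2$ on $[t_0,t_0+c\delta^{3/2}]$, with $c$ depending only on the masses. Displace a body of $\mathsf p^+$ as before, and let $\tau$ map $(1,2)$ affinely onto this interval. The cost is at most $C\kappa^2\sqrt\delta+O(\delta)$ and the gain is at least $c\sqrt\delta$, where again $c,C$ depend only on the masses. For small $\kappa$ this is a contradiction. The second situation is treated in the same way.

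Hence $L$ is locally bounded below. The generalized inverse $\vp$ of $\tau$ is then in $H^1_{\rm loc}$, with $p=L\dot\vp$. Variations of $x$ give the first equation in \eqref{EL}, so $x\in\mathcal C^1$. Reparametrizations of $\vp$, with $x$ fixed, give the second; they need no regularity of $L$ in $\vp$. The second equation is linear in $p$, and $p\not\equiv0$, so $p>0$.
\end{proof}

\subsection{Generic weights}

\begin{lemma}\label{mane}
For a dense set of $f$ near $0$, the functions $p\,r_{ij}$ of $\vp\in(0,1)$ are the same for all minimizing courses. In particular, all minimizers have the same shape at each $\vp$, up to similarity. On this set of $f$, the function $W$ takes infinitely many values.
\end{lemma}

\begin{proof}
Let $s_0=1/400$ and $\|f\|_\infty<s_0$. Let $H$ be the part of $\frac12\int p^2$ due to $\vp\in(0,1)$, for a minimizer. Since $W$ is monotone in $f$,
$$
W(-2s_0)\le W(f-s_0)\le W(f)-(1-e^{-2s_0})H .
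$$
As $W<0$, this bounds $H$ uniformly. Also $W(f')\le W(f)+(e^{2\|f'-f\|_\infty}-1)H$, so $W$ is Lipschitz near $0$. The same comparison shows that $W$ increases strictly when a positive constant is added to $f$.

A real Lipschitz function on an open subset of a separable Banach space is G\^ateaux differentiable on a dense set \cite{Aro}. Let $f$ be a point of differentiability. For each minimizer, the value of $\F$, regarded as a function of the weights, touches $W$ from above at $f$. Thus
$$
dW(f)[g]=\int_0^1\sum_{i<j}\theta_{ij}\,g_{ij}\,p\,r_{ij}\,d\vp\qquad\text{for all }g,
$$
and this determines the continuous functions $p\,r_{ij}$.
\end{proof}

From now on $f$ belongs to this set. When $\beta\ne0$ we shall need the orientation of the last configuration as well as its shape. This is where the genericity of $\bar a^-$ is used.

\subsection{Finiteness of the set of minimizers}

\begin{lemma}\label{finite}
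In case {\rm I}, the restrictions to $\mathcal T$ of the minimizing courses are finite in number, up to time translation.
\end{lemma}

\begin{proof}
Write $a=\bar a^-$ and let $t\to-\infty$. Since $x=at+o(t)$ and $p\in L^2$, equations \eqref{EL} give $\dot x=a+O(1/|t|)$. As $\langle\nabla L,x\rangle=L$, we have
$$
\frac d{dt}\log(p|t|)=-\frac{\langle\nabla L,\dot x-x/t\rangle}L=O\Big(\frac{\log|t|}{t^2}\Big),
$$
so $p=O(1/|t|)$. Returning to the first equation, we find a constant configuration $x_\infty$ such that
\begin{equation}\label{asy}
x=at+O(\log|t|),\qquad x-t\dot x=\nabla U(a)\log|t|+x_\infty+o(1).
\end{equation}
The angular momentum $J$ is conserved, and $\|\dot x\|^2+p^2-2U=1$.

Put $\varrho=\|x\|$, $\xi=x/\varrho$ and $s=\int_{-\infty}^t\varrho^{-2}\sim1/|t|$. By Lemma \ref{mane}, the quantity $p\varrho$, the mutual distances in $\xi$ and $ds/d\vp=L(\xi,\vp)/(p\varrho)$ are the same functions of $\vp$ for all minimizers. They are therefore the same functions of $s$. Denoting $d/ds$ by a prime,
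\begin{gather}
\xi''-\varrho\nabla U(\xi)-(p\varrho)^2\,\nabla L(\xi,\vp)/L(\xi,\vp)\in\R\xi,\label{ang}\\
\big((1/\varrho)'\big)^2=1+2U(\xi)/\varrho-\big(\|\xi'\|^2+(p\varrho)^2\big)/\varrho^2.\label{rad}
\end{gather}
By \eqref{asy}, we have $\xi=-a+O(s|\log s|)$, and $\xi'=\nabla U(a)\log|t|+x_\infty+o(1)$ modulo $\R\xi$.

Mark a second minimizer with a tilde. From \eqref{rad} and Gronwall's lemma, $1/\tilde\varrho-1/\varrho=O(s^3\log^2s)$, so $\tilde\varrho-\varrho\to0$. Since $a$ is generic, for small $s$ there is a unique $R(s)\in SO(3)$ with $\tilde\xi=R\xi$. It is of class $\mathcal C^2$ and tends to the identity as $s\to0$. Write $\Omega=R^{-1}R'=\omega\times\cdot\,$. Then
\begin{equation}\label{mom}
\mathbb I(\xi)\,\omega=R^{-1}\tilde J-J,
\end{equation}
where the inertia tensor $\mathbb I$ is invertible near $-a$. Hence $\omega=\omega_0+O(s|\log s|)$, with $\mathbb I(a)\omega_0=\tilde J-J$.

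If $\tilde J=J$, then \eqref{mom} forces $R\equiv{\rm Id}$, and \eqref{rad} forces $\tilde\varrho=\varrho$. The two minimizers then agree on $\mathcal T$, by uniqueness for \eqref{EL} with $\vp$ as independent variable. It remains to show that, for a fixed first minimizer, only finitely many $\omega_0$ can occur.

Let $Z(\xi)=(\mathfrak{so}(3)+\R)\xi$, a four-dimensional space depending smoothly on $\xi$ near $-a$. Subtracting the two equations \eqref{ang}, we get
$$
2\Omega\xi'+\Omega^2\xi-(\tilde\varrho-\varrho)\nabla U(\xi)\in Z(\xi).
$$
As $s\to0$, the terms of order $\log|t|$ and of order one give
$$
\Omega_0\nabla U(a)\in Z(a),\qquad 2\Omega_0x_\infty-\Omega_0^2a\in Z(a).
$$
These are polynomial equations for $\omega_0$. If they had infinitely many solutions, their complex solution set would be unbounded. Some $\omega\in\mathbb C^3\setminus\{0\}$ would then satisfy $\Omega\nabla U(a),\,\Omega^2a\in Z(a)\otimes\mathbb C$.

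Recall that $\Omega^2=\omega\omega^{\mathsf T}-(\omega^{\mathsf T}\omega)\,{\rm Id}$. If $a$ spans $\R^3$, the rank-one matrix $\omega\omega^{\mathsf T}$ would be scalar, which is impossible. If $a$ is a triangle, the same argument in its plane shows that $\omega$ is normal to that plane. The first condition then makes $\nabla U(a)$ a combination of $a$ and of its rotation by a right angle. By rotation invariance of $U$, only the first term can occur. So $a$ is central, hence equilateral, and this was excluded.
\end{proof}

\section{Proof of the main results}\label{s6}

\subsection{Choice of the itinerary}
We build the itinerary from \emph{blocks} $i,j,i,j,\dots$ of at least three steps each. By inserting a bounded number of short blocks in each cell of $[0,1]$, we arrange that consecutive blocks share a body.

To pass from $\{i,j\}$ to $\{j,l\}$, consider the shape given by Lemma \ref{mane} at the midpoint of the cell. If the angle at $j$ of the possibly flat triangle $ijl$ is at most $\pi/2$, use $\dots,i,j,l,j,l,\dots$. Otherwise the angles at $i$ and $l$ are less than $\pi/2$, and we use $\dots,j,i,l,j,l,\dots$. The parities can be adjusted by adding single steps. As a result, \emph{in this shape the angle at $j_n$ between $j_{n-1}$ and $j_{n+1}$ never exceeds $\pi/2$.}

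If $\beta\ne0$, fix one minimizing course and call $x^*$ its configuration at $t^+$. Order the last step so that
\begin{equation}\label{exit}
(x^*_{j_{K-1}}-x^*_{j_K})\cdot\beta\ge0.
\end{equation}
By Lemma \ref{finite}, some closed ball centred at $x^*$ contains no other configuration $x(t^+)$ of a minimizer. In this case we admit only chains for which the heavy part of $X_K^+$ lies in that ball.

By Proposition \ref{gamma}, a minimizing chain exists for small $\ep$, and its cost tends to $W(f)$. Along subsequences these chains converge to minimizing courses. If $\beta\ne0$, the last heavy configuration tends to $x^*$, so the additional constraint is not active.

\subsection{The events are true solutions}
Choose an arbitrary event of the minimizing chain for each $\ep$. We show that Claim 3 below holds along a subsequence. Since the argument can be started from any subsequence and any choice of events, Claim 3 then holds for all events when $\ep$ is small.

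Let $I=[t_-,t_+]$ be the interval of the event, $T$ its length, $j$ its body, and $z=y-x_j$. Let $u^+$ be the mean of $\dot z$ on the following flight, and $u^-$ the mean of $-\dot z$ on the preceding one. For the two rays this means $u^\pm=\pm(\alpha^\pm-a_j^\pm)$. Put
$$
V=\max\{|u^-|,|u^+|\},\qquad \ell=\max\{V^{-2},T^{2/3}\}.
$$

\smallskip\noindent
\underline{Claim 1:} $V\ge c_0$, where $c_0>0$ depends only on $\bar a^\pm$, and the angle between $u^-$ and $u^+$ is at most $\pi/2+o(1)$. The length $\ell$ is negligible compared with $r(x(t_-))$, and with the displacement of $z$ along each adjacent finite flight. On intervals of length $O(\ell^{3/2})$ around $t_-$, the oscillation of $x$ is $o(r(x(t_-)))$.

Suppose first that $t_-$ is bounded. The limit $\tau$ is continuous, and $t_K\to t^+$ if $\beta\ne0$. So the durations of the event, of its neighbours and of the adjacent finite flights tend to zero. The limit configuration has no collisions. Hence $V\to\infty$, $\ell\to0$, and the directions of $u^\pm$ tend to those of $x_{j_{n\pm1}}-x_{j_n}$. The angle is controlled by the choice of the itinerary. For the last event, $u^+$ has limit direction $\beta/|\beta|$, and we use \eqref{exit}.

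Suppose now that $t_-\to+\infty$, so that $\beta=0$. By Lemma \ref{reg}, the times of the neighbouring events also diverge. At a neighbouring event at body $i$ and time $t'$, \eqref{hubble} gives
$$
z(t')=t'\big(\bar a_i^+-\bar a_j^++o(1)\big),
$$
whereas $z(t_\pm)$ is bounded. This determines the directions of $u^\pm$ and shows that the displacements diverge. The following flight lasts less than its final time, so $|u^+|\ge|\bar a_i^+-\bar a_j^+|-o(1)$. For the last event, the choice of $j_K$ gives
$$
(\alpha^+-a_j^+)\cdot(a_i^+-a_j^+)\ge\tfrac12|a_i^+-a_j^+|^2,
$$
which controls both the angle and $V$. Thus $\ell$ is bounded, and Lemma \ref{almost} gives the remaining assertions.

The case $t_-\to-\infty$ is symmetric. In case I, changes of block also occur there. Their angles are controlled because $\bar a^-$ has no collisions and the shape at $\vp$ tends to that of $\bar a^-$ as $\vp\to0$.

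\smallskip
For a large constant $A$, put $s=A\ell/V$ and $J=[t_--s,t_++s]$. By Claim 1, $J\setminus I$ lies within the adjacent flights. Also $|J|=O(\ell^{3/2})$, so $|J|^2/r(Y)^3\to0$ on $J$.

\smallskip\noindent
\underline{Claim 2:} if $A$ is large, then $T\le s$ and $|u^\pm|\ge V/2$.

We have $s\ge AV^{-3}$, $T^{2/3}\le sV/A$ and $T^{1/3}\le sV^2/A$. By \eqref{adm} and Lemmas \ref{bridge}(iii) and \ref{buse}, we get $|z|\le CsV$ on $J$ and
\begin{equation}\label{ends}
z(t_\pm\pm s)=s\big(u^\pm+O(A^{-1/3}V)\big).
\end{equation}
Consequently $\int_J|\dot z|^2\ge s(|u^-|^2+|u^+|^2)-CA^{-1/3}sV^2$.

Keep $Y$ fixed on $J$. Replace $z$ by the broken line through $0$ run at constant speed, and correct its two pieces by Lemma \ref{bridge}(i). The collision is an admissible event of duration zero. After dividing the action by $\mu$, the correction and the Keplerian potential cost at most $C|J|^{1/3}\le CA^{-1/3}sV^2$. By \eqref{G}, the terms containing $G$ are $o(sV^2)$ for both paths. Minimality of the chain now gives
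$$
|u^-|^2+|u^+|^2\le\frac s{T+2s}\big(|u^-|+|u^+|\big)^2+CA^{-1/3}V^2.
$$
This forces $T/s$ and $(|u^+|-|u^-|)/V$ to be small, proving the claim.

\smallskip\noindent
\underline{Claim 3:} there is a regularized solution $X^*$ on $J$ which coincides with $X$ on $J\setminus I$ and satisfies $\A(X^*;I)=S_j(I)$.

The inequality $T\le s$ gives $A\le sV^3\le A^3$. By \eqref{ends}, the vectors $\zeta_\pm=|J|^{-2/3}z(t_\pm\pm s)$ have lengths comparable to $(sV^3)^{1/3}$, with absolute constants, and their angle is at most $3\pi/4$. Along a subsequence they converge. For $A$ large, Lemma \ref{arc} applies to the limit. Proposition \ref{local}(a) therefore gives a regularized solution $X^*$ on $J$, with the same ends as $X$ and with action $S_j(J)$.

Let $I'\subset J$ correspond to the sub-arc given by Lemma \ref{arc}. Then $|I'|\le C_1V^{-3}$, where $C_1$ depends only on the masses. We fix $T_0=C_1c_0^{-3}$, so that $X^*$ satisfies \eqref{adm} on $I'$. The restriction to $I'$ of the lift of $X^*$ is a horizontal lifted minimizer. Proposition \ref{local}(b) shows that its action is the value of $S_j$ at its ends.

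We can therefore use $X^*|_{I'}$ as a new event, and the resulting chain spends at most $S_j(J)$ on $J$. By minimality, equality holds in \eqref{sub}. Take maximizing lifts at the ends of $J$. Lift $X$ horizontally on $J\setminus I$, and complete it on $I$ by a lifted minimizer. The resulting path has lifted action at most $S_j(J)$. By the uniqueness in Proposition \ref{local}(a), it is the lift of $X^*$. The claim follows.

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Replace $X$ on each event by the corresponding $X^*$. The new path solves \eqref{main} in the interior of each flight, by Marchal's theorem. It is a regularized solution on a neighbourhood of each event, by Claim 3. Thus it is an entire regularized solution, and its collisions are finitely many binary collisions of body $0$. Its ends are rays, so it has energy $1/2$ and goes from $v^-$ to $v^+$.

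For this solution, the left-hand side of \eqref{Fpath} equals $F_\ep$ when $-s$ and $t$ are large. This number is invariant under time translation and tends to $W(f)$. By Lemma \ref{mane}, we can choose $n_0$ functions $f$ with different values of $W$. For small $\ep$ they give $n_0$ different solutions. This contradicts the choice of the sequence in Section \ref{s4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For almost every pair, $v^-$ and $v^+$ each have distinct components, and then the solutions are bi-hyperbolic. At energy $1/2$, the regularized states of collision between $0$ and $j$ are described by $Y$, $\dot Y$ and a direction in $\mathbb S^2$. They form a manifold of dimension $6N-4$.

Hyperbolicity is an open condition, and the asymptotic velocities depend smoothly on the initial state \cite{DMMY}. So the collision states that lie on bi-hyperbolic scattering solutions form an open subset of this manifold, on which $(v^-,v^+)$ is smooth. Its image is null in $\mathbb S\times\mathbb S$, which has dimension $6N-2$. The last assertion follows from Fubini's theorem.
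\end{proof}

\section{Appendix: the lifted Kepler problem}

Let $\zeta_\pm\in\R^3\setminus\{0\}$ form an angle $\vartheta<\pi$. An \emph{indirect arc} is a solution of $\ddot\zeta=-k\zeta/|\zeta|^3$ which goes from $\zeta_-$ to $\zeta_+$ sweeping the angle $2\pi-\vartheta$. For $\vartheta=0$, this means a rectilinear arc with one collision. Let $\mathcal K$ be the set of pairs joined in time $1$ by an indirect arc of positive energy.

Choose lifts $w_\pm$ with positive Hermitian product. Let $D_0(\nu)$ be the minimum of $\int_0^1(2|w|^2|\dot w|^2+k/|w|^2)\,dt$ over paths from $w_-$ to $e^{i\nu}w_+$.

\begin{lemma}\label{kep}
Let $(\zeta_-,\zeta_+)\in\mathcal K$. Then $\pi$ is the only maximum point of $D_0$ modulo $2\pi$, and $D_0''(\pi)<0$. For $\nu$ near $\pi$, the minimizer is unique and is a nondegenerate solution of the regularized boundary value problem. For $\nu=\pi$ it is a horizontal lift of the indirect arc.
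\end{lemma}

\begin{proof}
Put $P=|e^{i\nu}w_++w_-|^2$ and $Q=|e^{i\nu}w_+-w_-|^2$. Then $P+Q$ does not depend on $\nu$, and
$$
Q-P=-4\sqrt{|\zeta_-||\zeta_+|}\,\cos(\vartheta/2)\cos\nu .
$$
At energy $E>0$, the regularized equations are $2w''=Ew$ and $2|w'|^2=k+E|w|^2$. A solution joins the two ends in regularized time $2u\sqrt{2/E}$ exactly when
$$
Q/\sinh^2u-P/\cosh^2u=4k/E .
$$
For $Q>0$ there is exactly one such $u>0$. The solution therefore minimizes length in the Jacobi metric, which is smooth and complete on $\R^4$. It lies in a plane through $0$, where it is the Levi-Civita lift of a planar Keplerian arc. By Lambert's theorem \cite{Alb}, its length is
$$
\mathcal L_E=H(\xi_1)+H(\xi_2),\qquad \xi_{1,2}=\sqrt Q\pm\sqrt P,\qquad H(\xi)=\int_0^\xi\sqrt{2k+Es^2/2}\;ds.
$$
This expression is even in $\sqrt P$, so it is analytic in the ends. For $\nu=\pi$ the plane is horizontal, and the solution projects to the indirect arc.

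Near $\nu=\pi$ we have $Q>P$, so $\partial_E^2\mathcal L_E<0$. The duration of the solution is $\partial_E\mathcal L_E$. By the definition of $\mathcal K$, it equals $1$ for a unique $E>0$, which is analytic in the ends. Every path of duration $1$ has action at least $\mathcal L_E-E$, with equality only for this solution. Thus the minimizer is unique, and $D_0=\mathcal L_E-E$ is analytic in the ends. Its initial momentum is a smooth function of the final point, which is a right inverse of the endpoint map. This is nondegeneracy.

At fixed $P+Q$, differentiation gives
$$
\partial_QD_0=\frac{4k}{\xi_1H'(\xi_2)+\xi_2H'(\xi_1)}>0,
$$
so $\pi$ is a nondegenerate local maximum. Finally, for all $\nu$, the value $D_0$ is a nondecreasing function of the angle between the two ends. Indeed, we can keep $|w|$ fixed and replace $w/|w|$ by a slower curve on a great circle. Hence $\pi$ is the only global maximum point.
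\end{proof}

\begin{lemma}\label{arc}
There are constants $\Lambda,C$, depending only on the heavy masses, with the following property. If $|\zeta_\pm|\ge C$ and $\vartheta\le3\pi/4$, then $(\zeta_-,\zeta_+)\in\mathcal K$. Moreover, the indirect arc contains an indirect sub-arc, with ends $\zeta_\pm'$ and duration $T'$, such that
$$
T'\le C\big(\max|\zeta_\pm|\big)^{-3},\qquad |\zeta'_\pm|<\Lambda\,T'^{\,2/3}.
$$
\end{lemma}

\begin{proof}
Let $R=\max|\zeta_\pm|$. An indirect arc has length at least $R/2$ in the region $|\zeta|\ge R/2$. At energy $E\ge0$ it therefore lasts at least $\frac R2(2E+4k/R)^{-1/2}$. Its duration tends to $0$ as $E\to\infty$. For large $R$, the duration $1$ is thus attained, at an energy $E\ge R^2/10$.

The complete hyperbola sweeps an angle $2\arccos(-1/e)\ge5\pi/4$, so its eccentricity $e$ lies in $[1,3]$. In units with $k=E=1$, the hyperbolas sweeping at least $5\pi/4$ form a compact family in regularized variables. Hence there is an absolute constant $R_0$ such that, for each of them, the part in $|\zeta|\le R_0k/E$ sweeps more than $\pi$. The duration of this part is comparable to $kE^{-3/2}$.

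Our arc sweeps more than $\pi$, so it contains the pericentre. Since $|\zeta_\pm|>R_0k/E$, it contains the whole of this part, which is the required sub-arc.
\end{proof}

\end{document}
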